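\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xn}{\mathcal{L}_n}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\E}{\mathbf{e}}
\newcommand{\vre}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Diagonal orbits and well-rounded lattices]
{Diagonal orbits, well-rounded lattices and Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin, Shapira and Weiss found a well-rounded lattice in every closed
orbit of the diagonal group, and Solan later found one in every orbit.
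We give a short proof of both results, whose only topological input is
Brouwer's fixed point theorem.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge 2$. Write $\Xn=\SL_n(\R)/\SL_n(\Z)$ for the space of lattices
of covolume one in $\R^n$, and $A$ for the group of positive diagonal
matrices of determinant one, acting on $\Xn$. We call a lattice
\emph{well-rounded} when it has $n$ linearly independent shortest
nonzero vectors. Motivated by Minkowski's conjecture on products of
linear forms, McMullen \cite{Mc} showed that compact $A$-orbits, and
closures of bounded ones, contain such lattices. Levin, Shapira and
Weiss \cite[Thm.~1.1]{LSW} obtained this for all closed orbits, and
Solan \cite{So} removed the hypothesis on the orbit. Our purpose is to
give a simpler proof of the theorem of \cite{LSW}. The proof never uses
closedness, so it gives the statement in Solan's generality:

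\begin{theorem}\label{thm: main}
For every $x\in\Xn$, and in particular whenever $Ax$ is closed, there is
$a\in A$ such that $ax$ is well-rounded.
\end{theorem}

The three earlier proofs all pass through a theorem bounding from below
the order of an open cover by possibly unbounded sets. In \cite{LSW} the
covering theorem is proved by means of asymptotic dimension, and is
applied with the help of a classification of closed orbits. In \cite{So}
it is proved with a \v{C}ech--de Rham double complex of boundedly
supported forms, after computing the corresponding cohomology of convex
sets.

We use a vector field in place of a cover. To each subspace
$L\subset\R^n$ we attach the gradient $\mu(L)$, at the identity of $A$,
of the logarithm of the factor by which $a$ expands volume in $L$. After
a generic choice of the base point $x$ in its orbit, these vectors are
linearly independent along every flag rational for $x$. If no $ax$ is
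well-rounded, then averaging $\mu$ over the flag which carries the
successive minima of $ax$ gives a nowhere vanishing vector field. By
Brouwer's theorem this field points straight outward somewhere on each
sphere, and on large spheres this turns out to contradict Minkowski's
second theorem. Apart from these two classical theorems, we quote only
the fact that a nonzero real analytic function on a Euclidean space
vanishes on a null set.

\subsection{Attribution}
The strategy of following the flag of short vectors along the orbit is
McMullen's. The facts in \S\ref{sec: rational} and \S\ref{sec: minima}
are standard. They appear, together with the convexity of covolume, in
\cite[\S2]{So}, which is the closest earlier work. The nested index sets
in \S\ref{sec: generic} are those of \cite[\S2.3]{LSW} and
\cite[\S2]{So}. The map $\mu$ is the moment map for the torus action on
a Grassmannian (see \cite{GGMS}), and Lemma~\ref{lem: convex} is an
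instance of the convexity exploited by Kempf and Ness \cite{KN}. What
appears to be new is the vector field \eqref{eq: field} and its use in
place of a covering theorem.

\section{Preliminaries}

\subsection{The moment vector of a subspace}
Let $\fa=\{u\in\R^n:\sum u_i=0\}$, with the standard inner product, and
for $u\in\fa$ put $a_u=\operatorname{diag}(e^{u_1},\dots,e^{u_n})$, so
that $A=\{a_u:u\in\fa\}$. Let $\E_1,\dots,\E_n$ be the standard basis of
$\R^n$. For $J=\{j_1<\dots<j_d\}$ put
$\E_J=\E_{j_1}\wedge\dots\wedge\E_{j_d}$. We give $\bigwedge^d\R^n$ the
Euclidean norm in which the $\E_J$ are orthonormal. Define
$\chi_J\in\fa$ by
\[
\ip{\chi_J}{u}=\sum_{j\in J}u_j\quad(u\in\fa),
\qquad\text{so that}\qquad a_u\E_J=e^{\ip{\chi_J}{u}}\E_J .
\]
Given a subspace $L\subset\R^n$ of dimension $1\le d\le n-1$, take a
nonzero $w=\sum_J w_J\E_J$ in the line $\bigwedge^dL$ and set
\begin{equation}\label{eq: moment}
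\mu(L)=\sum_J\frac{w_J^2}{\|w\|^2}\,\chi_J\ \in\ \fa .
\end{equation}
This does not depend on the choice of $w$. It is a convex combination of
the $\chi_J$, so $\mu$ is bounded.

\begin{lemma}\label{lem: convex}
For $L$ and $w$ as above and all $u\in\fa$,
\[
\ip{\mu(L)}{u}+\log\|w\|\le\log\|a_uw\| .
\]
\end{lemma}

\begin{proof}
By convexity of the exponential function,
\[
\frac{\|a_uw\|^2}{\|w\|^2}
=\sum_J\frac{w_J^2}{\|w\|^2}\,e^{2\ip{\chi_J}{u}}
\ge e^{2\ip{\mu(L)}{u}} . \qedhere
\]
\end{proof}

\subsection{Rational subspaces}\label{sec: rational}
Fix $x\in\Xn$. A subspace $L$ of dimension $1\le d\le n-1$ is
\emph{$x$-rational} if it is spanned by vectors of $x$. In that case let
$w_L$ be the wedge product of a $\Z$-basis of $L\cap x$. Then $w_L$ is a
nonzero element of the discrete group $\bigwedge^dx$, and it determines
$L$. Hence there are countably many $x$-rational subspaces, and only
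finitely many with $\|w_L\|$ below any given bound. In particular
$c=\min_L\|w_L\|$ exists and is positive. We put
\[
h(L)=\log\bigl(\|w_L\|/c\bigr)\ \ge\ 0,
\]
and record that
\begin{equation}\label{eq: finite}
\text{for every $T$, only finitely many $x$-rational $L$ have $h(L)\le T$.}
\end{equation}
By a \emph{flag} we mean a chain $L_1\subset\dots\subset L_{n-1}$ of
subspaces of $\R^n$ with $\dim L_d=d$. It is $x$-rational if every $L_d$
is.

\subsection{Successive minima}\label{sec: minima}
For $u\in\fa$, let $\lambda_1(u)\le\dots\le\lambda_n(u)$ be the
successive minima of $a_ux$. That is, $\lambda_d(u)$ is the least $r$
for which $a_ux$ has $d$ linearly independent vectors of length at most
$r$. Thus $a_ux$ is well-rounded exactly when
$\lambda_1(u)=\lambda_n(u)$. Minkowski's second theorem
\cite[Ch.~VIII]{Ca} gives a constant $C\ge1$, depending only on $n$,
with
\begin{equation}\label{eq: Minkowski}
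\lambda_1(u)\cdots\lambda_n(u)\le C .
\end{equation}
For each $u$ choose $v_1(u),\dots,v_n(u)\in x$ in turn, where $v_d(u)$
minimizes $\|a_uv\|$ among the $v\in x$ outside the span of the earlier
ones. Ties are broken arbitrarily. Then $\|a_uv_d(u)\|=\lambda_d(u)$,
and the spaces
\[
L_d(u)=\spa\bigl(v_1(u),\dots,v_d(u)\bigr),\qquad 1\le d\le n-1,
\]
form an $x$-rational flag. By construction, $L_d(u)$ contains every
$v\in x$ with $\|a_uv\|<\lambda_{d+1}(u)$.

\begin{lemma}\label{lem: minima}
The functions $\lambda_1,\dots,\lambda_n$ are continuous. Moreover, for
$u\in\fa$ and $1\le d\le n-1$:
\begin{itemize}
\item[(a)] if $\lambda_d(u)<\lambda_{d+1}(u)$, then $L_d(u')=L_d(u)$ for
all $u'$ near $u$;
\item[(b)] $\|a_uw_{L_d(u)}\|\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\|u'-u\|\le\vre$, then replacing $u$ by $u'$ multiplies each
$\|a_uv\|$, and hence each $\lambda_i(u)$, by a factor in
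$[e^{-\vre},e^{\vre}]$. This proves continuity. If also
$e^{2\vre}\lambda_d(u)<\lambda_{d+1}(u)$, then for $i\le d$,
\[
\|a_uv_i(u')\|\le e^{\vre}\lambda_d(u')\le e^{2\vre}\lambda_d(u)
<\lambda_{d+1}(u),
\]
so $v_i(u')\in L_d(u)$. This proves (a).

The vector $v_1(u)\wedge\dots\wedge v_d(u)$ is a nonzero integer
multiple of $w_{L_d(u)}$. Since the $\lambda_i(u)$ are nondecreasing in
$i$, \eqref{eq: Minkowski} gives
\[
\|a_uw_{L_d(u)}\|\le\lambda_1(u)\cdots\lambda_d(u)
\le\bigl(\lambda_1(u)\cdots\lambda_n(u)\bigr)^{d/n}\le C,
\]
which is (b).
\end{proof}

\section{Reduction to a statement about flags}\label{sec: reduction}

Say that $x\in\Xn$ is \emph{in general position} if
$\mu(L_1),\dots,\mu(L_{n-1})$ are linearly independent for every
$x$-rational flag $L_1\subset\dots\subset L_{n-1}$.

\begin{proposition}\label{prop: generic}
Every $A$-orbit in $\Xn$ contains a lattice in general position.
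\end{proposition}

The proof is given in \S\ref{sec: generic}. First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: generic} we may take $x$ to be in general
position. Suppose that no lattice in $Ax$ is well-rounded. Then
$\lambda_n>\lambda_1$ everywhere on $\fa$, so the functions
\[
t_d=\frac{\lambda_{d+1}-\lambda_d}{\lambda_n-\lambda_1},
\qquad 1\le d\le n-1,
\]
are continuous and nonnegative, and their sum is $1$. Define
$\Phi:\fa\to\fa$ by
\begin{equation}\label{eq: field}
\Phi(u)=\sum_{d=1}^{n-1}t_d(u)\,\mu\bigl(L_d(u)\bigr).
\end{equation}
Note that $\mu$ is evaluated at the $x$-rational space $L_d(u)$, and not
at its image under $a_u$. By general position, $\Phi$ has no zeros. Also
$\Phi$ is continuous. Indeed, the $d$-th summand is continuous at points
where $t_d>0$ by Lemma~\ref{lem: minima}(a), and at points where $t_d=0$
because $\mu$ is bounded.

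Lemma \ref{lem: convex} with $w=w_{L_d(u)}$, together with
Lemma~\ref{lem: minima}(b), gives
\[
\ip{\mu(L_d(u))}{u}+h(L_d(u))\le\log(C/c).
\]
Averaging with the weights $t_d(u)$, we get, for all $u\in\fa$,
\begin{equation}\label{eq: key}
\ip{\Phi(u)}{u}+\sum_{d=1}^{n-1}t_d(u)\,h(L_d(u))\le\log(C/c).
\end{equation}

For each integer $k\ge1$, the continuous map
$u\mapsto k\,\Phi(u)/\|\Phi(u)\|$ sends the closed ball
$\{u\in\fa:\|u\|\le k\}$ into itself. By Brouwer's theorem it has a
fixed point $p_k$. There $\ip{\Phi(p_k)}{p_k}=k\|\Phi(p_k)\|$, so
\eqref{eq: key} reads
\begin{equation}\label{eq: fixed}
k\,\|\Phi(p_k)\|+\sum_{d=1}^{n-1}t_d(p_k)\,h(L_d(p_k))\le\log(C/c).
\end{equation}
All terms on the left are nonnegative, so each of them is bounded as
$k\to\infty$. In particular $\Phi(p_k)\to0$.

Pass to a subsequence along which each $t_d(p_k)$ converges, say to
$\tau_d$. Then $\sum\tau_d=1$. If $\tau_d>0$, then $h(L_d(p_k))$ is
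bounded along the subsequence. So by \eqref{eq: finite}, after passing
to a further subsequence, we may assume for each such $d$ that
$L_d(p_k)$ is a space $L_d$ independent of $k$. The summands of
$\Phi(p_k)$ with $\tau_d=0$ tend to zero, since $\mu$ is bounded.
Therefore
\[
\sum_{d:\ \tau_d>0}\tau_d\,\mu(L_d)=\lim\Phi(p_k)=0 .
\]
The spaces in this nonempty sum belong to one $x$-rational flag, namely
that of any $p_k$ in the subsequence. This contradicts general position.
\end{proof}

\section{Proof of Proposition \ref{prop: generic}}\label{sec: generic}

Fix a basis of $\fa$, in which determinants are computed. For a flag
$L_1\subset\dots\subset L_{n-1}$, consider the function
\[
D(u)=\det\bigl(\mu(a_uL_1),\dots,\mu(a_uL_{n-1})\bigr),\qquad u\in\fa .
\]
It is real analytic by \eqref{eq: moment}. It suffices to show that $D$
is not identically zero. Indeed, its zero set is then null. Given
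$x\in\Xn$, there are only countably many $x$-rational flags, so some $u$
avoids the zero sets of all of them. The $a_ux$-rational flags are the
images under $a_u$ of the $x$-rational ones, and hence $a_ux$ is in
general position.

Choose a basis $y_1,\dots,y_n$ of $\R^n$ with
$L_d=\spa(y_1,\dots,y_d)$, and let $\sigma(d)$ be the position of the
first nonzero coordinate of $y_d$. By Gaussian elimination, subtracting
from each $y_d$ suitable multiples of the earlier vectors, we arrange
that the $\sigma(d)$ are distinct. After rescaling, the $\sigma(d)$-th
coordinate of $y_d$ is $1$. Put $J_d=\{\sigma(1),\dots,\sigma(d)\}$, and
fix $u\in\fa$ with $u_1>\dots>u_n$. As $s\to+\infty$,
\[
e^{-su_{\sigma(i)}}\,a_{su}\,y_i\longrightarrow\E_{\sigma(i)}
\qquad(1\le i\le n).
\]
The wedge product of the first $d$ vectors on the left spans
$\bigwedge^d(a_{su}L_d)$ and tends to $\pm\E_{J_d}$. So by
\eqref{eq: moment},
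\[
\mu(a_{su}L_d)\longrightarrow\chi_{J_d}\qquad(1\le d\le n-1).
\]
These limits form a basis of $\fa$, because a vector $z\in\fa$
orthogonal to all of them has $z_{\sigma(1)}=\dots=z_{\sigma(n-1)}=0$,
and so $z=0$. Thus $D(su)\ne0$ for large $s$. \qed

\begin{remark}
Solan's theorem allows shortest vectors to be measured in an arbitrary
norm on $\R^n$, and so does this proof. Define $\lambda_d(u)$ and
$v_d(u)$ using that norm, and keep the Euclidean norms in the
definitions of $\mu$ and $h$. Only Lemma~\ref{lem: minima} is affected.
Continuity and part (a) hold because the operator norms of
$a_{u'-u}^{\pm1}$ tend to $1$ as $u'\to u$. Part (b) holds with a
constant depending on the norm, because Minkowski's second theorem is
valid for every norm and all norms on $\R^n$ are equivalent.
\end{remark}

\begin{thebibliography}{GGMS}

\bibitem[Ca]{Ca}
J.~W.~S. Cassels, \emph{An introduction to the geometry of numbers},
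Springer, Berlin, 1959.

\bibitem[GGMS]{GGMS}
I.~M. Gelfand, R.~M. Goresky, R.~D. MacPherson and V.~V. Serganova,
\emph{Combinatorial geometries, convex polyhedra, and Schubert cells},
Adv. Math. \textbf{63} (1987), 301--316.

\bibitem[KN]{KN}
G. Kempf and L. Ness, \emph{The length of vectors in representation
spaces}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in
Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem[LSW]{LSW}
M. Levin, U. Shapira and B. Weiss, \emph{Closed orbits for the diagonal
group and well-rounded lattices}, Groups Geom. Dyn. \textbf{10} (2016),
1211--1225; arXiv:1405.5682.

\bibitem[Mc]{Mc}
C.~T. McMullen, \emph{Minkowski's conjecture, well-rounded lattices and
topological dimension}, J. Amer. Math. Soc. \textbf{18} (2005),
711--734.

\bibitem[So]{So}
O.~N. Solan, \emph{Intersections of diagonal orbits}, arXiv:1612.08765
(2016).

\end{thebibliography}
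\end{document}
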